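\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\mix}{\mathrm{mix}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Cutoff for the twisted Bose--Einstein Markov chain on a growing alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J10, 60C05, 60J80}
\keywords{Cutoff, Burnside process, Bose--Einstein chain, cut-and-paste process, branching random walk, parking functions, Dyck paths}

\begin{document}

\begin{abstract}
We locate the mixing time of the twisted Bose--Einstein Markov chain on $[k]^n$ for every twisting parameter $\theta>0$ and every sequence $k=k_n\to\infty$. The chain and its lumped process both have worst-case total-variation cutoff, at explicit times that undergo phase transitions in $\log k/\log n$. When $k$ is of order $n$, the setting of a conjecture of Diaconis, we show that the untwisted chain mixes in $e\log n-(e+\frac32)\log\log n+O(1)$ steps. The same formula holds for the Burnside processes on parking functions and Dyck paths.
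\end{abstract}

\maketitle

\section{Introduction}

Jerrum's Burnside process \cite{Jer93} samples the orbits of a finite group action by alternating between a random element fixing the current point and a random point fixed by that element. Its moves are non-local, and its exact running time is known in few cases. We determine this running time for the action of $S_n$ on words of length $n$, when the alphabet grows with $n$.

\subsection{The Twisted Bose--Einstein Markov Chain}

Fix $\theta>0$. From $x\in[k]^n$, draw a permutation of the coordinates that fixes $x$, with probability proportional to $\theta^{\#\text{cycles}}$, and give each of its cycles an independent uniform letter. This is the \emph{twisted Bose--Einstein chain} \cite{DZ21,FP26a}. The case $\theta=1$ is the Burnside process studied by Diaconis \cite{Dia05}. Let $K$ be the kernel, $\pi$ the stationary law, and
\[
d(t)=\max_x\|K^t(x,\cdot)-\pi\|_{\TV},\qquad t_{\mix}(\epsilon)=\min\{t:d(t)\le\epsilon\}.
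\]
The letter counts $(i_a(x))_{a\in[k]}$ form the \emph{lumped chain}, with corresponding quantities $\overline d$ and $\overline t_{\mix}$. A sequence of chains has \emph{cutoff} if $t_{\mix}(\epsilon)\sim t_{\mix}(1-\epsilon)$ for all $\epsilon\in(0,1)$.

For $\theta=1$, Aldous \cite{AF02} proved $t_{\mix}=O(k\log n)$, and Diaconis conjectured the order $\log n$ when $k\asymp n$. Feng and Paguyo \cite{FP26a} proved $t_{\mix}=\Theta(\log n)$ for every $\theta$ when $k=n^{\beta+o(1)}$ with $\beta>0$. For $\theta=1$ and $k\asymp n$, their bounds are asymptotically $(1-\epsilon)\log n$ and $3\log_2n$. For \emph{fixed} $k$, Crane and Lalley \cite{CL13} proved cutoff at a time given by a Lyapunov exponent. Feng and Paguyo \cite{FP26b} recently added a Gaussian profile with window $\sqrt{\log n}$, extending a result of Nestoridi and Sly for $k=2$. To our knowledge, cutoff was not known in any regime with $k\to\infty$.

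\subsection{Main Results}

For $p>0$ let
\[
\phi(p)=\log\frac{\Gamma(p+\theta)}{\Gamma(p)\Gamma(1+\theta)},\qquad \gamma=\max_{p>1}\frac{\phi(p)}p .
\]
Thus $\phi(2)=\log(1+\theta)$. Let $p_*$ be the maximizer, and let $\kappa>p_*$ solve $\phi(\kappa)/\kappa=\phi(2)/2$. For integers $j\ge2$ put
\[
\tau_j=\frac1{\phi(j)}\log\min\big\{n^j,\ (n^jk^{j-1})^{1/2}\big\},
\]
and define
\begin{equation}\label{eq:T}
T(n,k)=\begin{cases}
\max\Big\{\tau_2,\ \dfrac{\log(nk)}{2\gamma},\ \dfrac{\log n+(2/\kappa)\log k}{\phi(2)}\Big\},&k\le n,\\[3mm]
\max\Big\{\dfrac{\log n}\gamma,\ \displaystyle\max_{2\le j<p_*}\tau_j\Big\},&k\ge n.
\end{cases}
\end{equation}
Lemma~\ref{lem:phi} shows that these definitions make sense and agree at $k=n$.

\begin{theorem}\label{thm:main}
Fix $\theta>0$ and let $k=k_n\to\infty$ at any rate. For every $\epsilon\in(0,1)$, as $n\to\infty$,
\[
t_{\mix}(\epsilon)\sim T(n,k)\qquad\text{and}\qquad \overline t_{\mix}(\epsilon)\sim T(\min\{n,k\},k).
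\]
\end{theorem}

Passing to subsequences and using \cite[Theorem 5.7 and Example 5.8]{CL13} when $k$ is constant, we conclude that \emph{the chain on $[k_n]^n$ has cutoff for every sequence $k_n\ge2$}. For $k\le n$ the lumped cutoff time is $\max\{1/\gamma,3/(2\phi(2))\}\log k$, which does not depend on $n$.

If $\theta=1$, then $\phi(p)=\log p$, $p_*=e$, $\gamma=1/e$ and $\kappa=4$. For $k=n^{\beta+o(1)}\to\infty$ the theorem reads
\[
\frac{t_{\mix}(\epsilon)}{\log n}\longrightarrow\max\Big\{\frac{2+\min\{\beta,2\}}{2\log2},\ \frac e2\big(1+\min\{\beta,1\}\big)\Big\}.
\]

The terms in \eqref{eq:T} come from different obstructions. Coordinates that share a letter are broken into fragments, and the largest fragment has relative size about $e^{-\gamma t}$. This gives the terms containing $\gamma$. Before time $\tau_j$, too many $j$-tuples of coordinates share a letter. The term containing $\kappa$ comes from heavy tails that are regenerated after fragments merge. It dominates when $\theta<1$ and $\beta>0$ is small.

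In the regime of Diaconis' conjecture we determine the mixing time up to an additive constant.

\begin{theorem}\label{thm:window}
Suppose that $\phi(2)>\frac32\gamma$, which holds for all $\theta\le1$, and that $k\asymp n$. For every $\epsilon\in(0,1)$, both $t_{\mix}(\epsilon)$ and $\overline t_{\mix}(\epsilon)$ equal
\[
\frac1\gamma\log n-\frac1\gamma\Big(1+\frac3{2p_*}\Big)\log\log n+O(1).
\]
\end{theorem}

The window is therefore bounded, in contrast with the case of fixed $k$. We do not determine the window in the other regimes, nor any limit profile.

\subsection{Application to Parking Functions and Dyck Paths}

The group $S_n$ permutes the coordinates of parking functions and the labels of labeled Dyck paths. The orbits are the increasing parking functions and the Dyck paths, so the Burnside processes introduced in \cite{FP26a} sample these Catalan structures.

\begin{corollary}\label{cor:PF}
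For every $\epsilon\in(0,1)$, the Burnside processes on parking functions of length $n$ and on labeled Dyck paths of length $2n$, and both lumped processes, have $\epsilon$-mixing time
\[
e\log n-\big(e+\tfrac32\big)\log\log n+O_\epsilon(1).
\]
\end{corollary}

\subsection{Outline and Related Methods}

Section~\ref{sec:prelim} reverses time in the matrix representation of the chain. This is a matrix form of the hidden-temperature representation of the KMP model \cite{DFG23}. The closest work in method is that of Jain and Mizgerd \cite{JM26}, who prove cutoff for Kac's walk on the sphere from a coordinate vector. They use a scalar representation of this kind, an $\ell^p$ drift estimate and a second-moment bound for mixtures, and their cutoff time is also set by the speed of a branching random walk. Our moment bounds in Section~\ref{sec:moments} are vector-valued, which handles all starting states, and they follow two exponents at once.

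Section~\ref{sec:upper} proves the upper bounds. For the lumped chain it borrows an argument of Han and Niles-Weed \cite{HNW24}. Section~\ref{sec:lower} proves the lower bounds. There we compare two blocks of coordinates, as in \cite{CL13}, and use standard collision statistics. Section~\ref{sec:window} proves Theorem~\ref{thm:window} using A\"id\'ekon's theorem \cite{Aid13}. For $\theta=1$ the relevant branching random walk is the one studied by Addario-Berry and Ford \cite{ABF13}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Definitions}

Positive constants $C,c$ may change from line to line and may depend on fixed parameters, but not on $n$, $k$, $t$ or the starting word. We write w.h.p.\ for ``with probability tending to one'', and $O_{\Pb}$ for boundedness in probability. Vectors in $\mathbb R^k$ are rows, $\|\cdot\|$ is the Euclidean norm, and a vector is \emph{zero-sum} if its entries add up to $0$. Set $\rho=e^{-\phi(2)}=1/(1+\theta)$.

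The squared Hellinger distance $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ is subadditive over products and bounds $\|P-Q\|_{\TV}^2$. Since $(\sqrt{1+x}-1)^2\le\min\{x^2,|x|\}$,
\begin{equation}\label{eq:hell}
dP/dQ-1=A+B\quad\Longrightarrow\quad H^2(P,Q)\le4\|A\|_{L^2(Q)}^2+2\|B\|_{L^1(Q)}.
\end{equation}

\subsection{Dirichlet Product Representation}

Let $S,S_1,S_2,\dots$ be i.i.d.\ $k\times k$ matrices with independent $\mathrm{Dirichlet}(\theta/k,\dots,\theta/k)$ rows, and put $R_t=S_1\cdots S_t$. Let $q_0\sim\mathrm{Dirichlet}(\theta,\dots,\theta)$ be independent of them, and put $q_t=q_0R_t$. We use the following facts from \cite[Sections 4 and 6]{FP26a}, where the chain is identified with Crane's cut-and-paste process \cite{Cra14}.

The chain $(X_t)$ started at $x$ can be realized so that, given $R_t$, the coordinates of $X_t$ are independent with laws $R_t(x_r,\cdot)$. The law $\pi$ is that of $n$ independent samples from $q_0$. In particular, $d(t)$ is nondecreasing in $n$. For zero-sum $v$ and all letters $a,b$,
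\begin{equation}\label{eq:L2}
\E\|vS\|^2=(1-\tfrac1k)\rho\|v\|^2,\qquad \E\langle e_aR_t,e_bR_t\rangle\le C/k+\rho^t\mathbf 1_{a=b}.
\end{equation}

By Sethuraman's construction \cite{Set94}, each row of $S$ can be written as $\sum_iP_ie_{Z_i}$. Here the $Z_i$ are i.i.d.\ uniform on $[k]$, and $(P_i)$ is an independent stick-breaking sequence built from $\mathrm{Beta}(1,\theta)$ variables. The row also equals $P_1e_{Z_1}+(1-P_1)S'$, where $S'$ is an independent copy of a row. A \emph{path} chooses an atom $(P_i,Z_i)$ in its current row of $S_1$, moves to $Z_i$, and continues with $S_2,S_3,\dots$. Its \emph{mass} is the product of the chosen $P_i$. Then $R_t(a,b)$ is the total mass of the paths from $a$ to $b$.

In the \emph{fragmentation tree}, the root has mass $1$, and every particle is split according to an independent copy of $(P_i)$. Beta integrals give, for fixed $p>1$ and $k\to\infty$,
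\begin{equation}\label{eq:mom}
\E\sum_iP_i^p=e^{-\phi(p)},\qquad k\,\E|S(1,1)-1/k|^p\le e^{-\phi(p)}+o(1).
\end{equation}

\subsection{Auxiliary Results}

The function $\phi$ is strictly increasing and strictly concave, with $\phi(1)=0$ and $\phi(p)\sim\theta\log p$ at infinity. Hence $I(p):=p\phi'(p)-\phi(p)$ is strictly decreasing and vanishes at $p_*$, and $\phi'(p_*)=\gamma$.

\begin{lemma}\label{lem:phi}
\textup{(i)} We have $2<p_*<\kappa$, $\gamma>\phi(2)/2$, and $\phi(p)\ge p\phi(2)/2$ on $[2,\kappa]$. Also $\kappa\le4$ if and only if $\theta\le1$.

\textup{(ii)} We have $\gamma(1+2/\kappa)<\phi(2)$.

\textup{(iii)} The two lines of \eqref{eq:T} agree at $k=n$, and $T(n,k)\le2\log n/\phi(2)$, with equality for $k\ge n^2$.
\end{lemma}

\begin{proof}
The function $\phi(p)/p$ increases up to $p_*$ and then decreases to $0$. So (i) follows from
\[
2\phi(3)-3\phi(2)=\log\frac{(1+\theta/2)^2}{1+\theta}>0,\qquad \phi(4)-2\phi(2)=\log\frac{6+5\theta+\theta^2}{6+6\theta}.
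\]
Concavity gives $\gamma p_*\le(p_*-1)\phi(2)$, and monotonicity gives $(2/\kappa)\gamma p_*<\phi(2)$. Adding these proves (ii).

By (ii), the first line of \eqref{eq:T} at $k=n$ is $c_0\log n$ with $c_0=\max\{1/\gamma,3/(2\phi(2))\}$. The convex function $p-\frac12-c_0\phi(p)$ is nonpositive at $2$ and at $p_*$. So $\tau_j\le c_0\log n$ for $2\le j<p_*$, and the lines agree. The last assertion follows from (i).
\end{proof}

\begin{lemma}[Time reversal]\label{lem:rev}
Let $g$ have $k$ i.i.d.\ $\mathrm{Gamma}(\theta)$ entries, let $q=g/\|g\|_1$, and let $U$ be an independent copy of $R_t$. Define
\[
R(a,b)=\frac{q_b\,U(b,a)}{(qU)_a}.
\]
Then $(qU,R)$ has the law of $(q_0,R_t)$, and $(qU)R=q$. In particular, $q_t$ has the law of $q_0$.
\end{lemma}

\begin{proof}
The array $g_bS(b,a)$ has i.i.d.\ $\mathrm{Gamma}(\theta/k)$ entries. Its column sums $gS$ are therefore distributed as $g$. They are independent of $\widetilde S(a,b)=g_bS(b,a)/(gS)_a$, which is distributed as $S$. Repeat this with $gS$ in place of $g$, and so on. We obtain independent copies $\widetilde S_1,\dots,\widetilde S_t$ of $S$ that are independent of $gU$. The product $\widetilde S_t\cdots\widetilde S_1$ telescopes to $R$.
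\end{proof}

We use without comment that $\max_bq_b\le C(\log k)/k$ w.h.p., and that $\sum_bq_b^p=O_{\Pb}(k^{1-p})$ for $p \ge 1$.

A \emph{gauge} on a Euclidean space is a function
\[
\Phi(x)=\min\{c_1|x|^p,\,c_2|x|^r\},\qquad p,r\in[2,\kappa],\quad c_1,c_2>0.
\]
The ratio $\Phi(x)/|x|^2$ is nondecreasing in $|x|$, and $\Phi(x)/|x|^\kappa$ is nonincreasing. So $\Phi$ is within a factor $\kappa$ of the convex function $\int_0^{|x|}\Phi(s)\,ds/s$, and it obeys Jensen's inequality up to that factor. We need a form of Rosenthal's inequality \cite{Ros70} with leading constant close to $1$.

\begin{lemma}\label{lem:ros}
For $\epsilon>0$ there is $C=C(\epsilon,\kappa)$ such that, for every gauge and all independent bounded centered vectors $X_1,\dots,X_N$,
\[
\E\Phi\Big(\sum X_i\Big)\le(1+\epsilon)\sum\E\Phi(X_i)+C\Phi(\sigma),\qquad\text{where }\sigma^2=\sum\E|X_i|^2 .
\]
\end{lemma}

\begin{proof}
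Let $\Psi(a)=\Phi(a)/|a|^2$, and let $\nabla(a)$ be the gradient of a branch of $\Phi$ that attains the minimum at $a$. Set both to $0$ at $a=0$. Choose $M\ge1$ with $(1+1/M)^\kappa\le1+\epsilon$. Then
\[
\Phi(a+y)\le\Phi(a)+\langle\nabla(a),y\rangle+(1+\epsilon)\Phi(y)+C\Psi(a)|y|^2 .
\]
For $|y|\le M|a|$ this is Taylor's formula for that branch. For $|y|>M|a|$ we have $\Phi(a+y)\le(1+\epsilon)\Phi(y)$ and $|\langle\nabla(a),y\rangle|\le\kappa\Psi(a)|y|^2$.

Since $\Psi$ is nondecreasing, $\sigma^2\Psi(a)\le\eta\Phi(a)+\eta\Phi(\sigma/\sqrt\eta)$ for $0<\eta<1$. Adding the $X_i$ one at a time shows that $m=\max_j\E\Phi(X_1+\dots+X_j)$ satisfies
\[
m\le(1+\epsilon)\sum\E\Phi(X_i)+C\eta m+C\eta^{1-\kappa/2}\Phi(\sigma).
\]
Take $\eta$ small and rename $\epsilon$.
\end{proof}

\section{Moment Bounds}\label{sec:moments}

For a function $D$ from $[k]$ to a Euclidean space, write $DA(b)=\sum_cD(c)A(c,b)$ and $\|D\|_p^p=\sum_b|D(b)|^p$.

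\begin{lemma}\label{lem:F}
Fix $p,r\in[2,\kappa]$ and $\epsilon>0$. There is $C$ such that the following holds for $k\ge C$, $t\ge0$, $z\ge1$, every zero-sum $D$, and every gauge with exponents $p,r$. With probability at least $1-2/z$,
\[
\sum_b\Phi(DR_t(b))\le Cz^\kappa e^{\epsilon t}\Big(c_1e^{-\phi(p)t}\|D\|_p^p+c_2k\big(\rho^t\|D\|_2^2/k\big)^{r/2}\Big).
\]
\end{lemma}

\begin{proof}
For $s\le t$ define
\[
\Phi_s(x)=\min\{c_1e^{-\phi(p)(t-s)}|x|^p,\ c_2e^{-\phi(r)(t-s)}|x|^r\},\quad A_s=\sum_b\Phi_s(DR_s(b)),\quad Q_s=\|DR_s\|_2^2 .
\]
Given $R_s$, the vector $DR_{s+1}(b)=\sum_cDR_s(c)\,(S_{s+1}(c,b)-1/k)$ is a sum of independent centered terms, with total variance at most $Q_s/k$. The expectation of a minimum is at most the minimum of the expectations. So \eqref{eq:mom} gives $k\,\E\Phi_{s+1}(x(S(1,1)-1/k))\le(1+o(1))\Phi_s(x)$, uniformly in $x$. By Lemma~\ref{lem:ros},
\[
\E[A_{s+1}\mid S_1,\dots,S_s]\le e^{\epsilon/2}A_s+Ck\,\Phi_{s+1}\big(\sqrt{Q_s/k}\big).
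\]
Let $\tau$ be the first $s$ with $Q_s>z\rho^sQ_0$. By \eqref{eq:L2}, $Q_s\rho^{-s}$ is a supermartingale, so $\Pb(\tau<\infty)\le1/z$. For $s<\tau$, the last term above is at most $Cc_2k(z\rho^tQ_0/k)^{r/2}$, because $\phi(r)\ge r\phi(2)/2$. Also $A_0\le c_1e^{-\phi(p)t}\|D\|_p^p$. Iterate to bound $\E[A_t;\tau\ge t]$, and apply Markov's inequality.
\end{proof}

Let $\alpha$ be a probability vector on $[k]$, and let $|\cdot|$ denote the norm of $L^2(\alpha)$. Define
\begin{equation}\label{eq:D}
D_t(b)=\big(R_t(a,b)-q_t(b)\big)_{a\in[k]}\in L^2(\alpha).
\end{equation}
Then $D_t=D_0R_t$, where $D_0$ is zero-sum and $\|D_0\|_2^2\le2$.

In Lemma~\ref{lem:rev}, write $U=SV$ with $V$ an independent copy of $R_{t-1}$. Set
\[
w_a=\frac1k\sum_cV(c,a),\qquad \xi_b(a)=\frac{U(b,a)}{w_a},\qquad\delta_b=\xi_b-1,\qquad\Delta_b=|\delta_b|,\qquad u=\sum_bq_b\delta_b .
\]
The rows of $S$ are independent. Hence, \emph{given $V$, the vectors $\delta_b$ are i.i.d., centered, and independent of $g$}. Write $\E_V$ for expectation given $V$, and put $\Delta=\Delta_1$. Then
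\begin{equation}\label{eq:R}
R(a,b)=\frac{q_b\,\xi_b(a)}{1+u(a)},\qquad \E_V|u|^2\le\frac Ck\,\E_V\Delta^2 .
\end{equation}

\begin{proposition}\label{prop:delta}
Let $k\to\infty$ and $t\ge c\log k$. Fix $p,r\in[2,\kappa]$ and $\epsilon>0$. For any sequence of vectors $\alpha$ and of gauges with these exponents, w.h.p.
\[
k\,\E_V\Phi(\Delta)\le e^{\epsilon t}\Big(c_1k^pe^{-\phi(p)t}+c_2k(k\rho^t)^{r/2}\Big).
\]
\end{proposition}

\begin{proof}
Let $\zeta_c(a)=V(c,a)/w_a$. Since $\delta_1=\sum_{c,c'}S(1,c)k^{-1}(\zeta_c-\zeta_{c'})$, Jensen's inequality gives
\[
k\,\E_V\Phi(\Delta)\le CF,\qquad F:=\frac1k\sum_{c,c'}\Phi(\zeta_c-\zeta_{c'}).
\]
Apply Lemma~\ref{lem:rev} to $V$, with a fresh independent $q$. It shows that $D(c)=\big(q_cV(c,a)/(qV)_a-q_c\big)_a$ is distributed as $D_{t-1}$. Moreover,
\[
\zeta_c(a)-\zeta_{c'}(a)=\frac{(qV)_a}{w_a}\Big(\frac{D(c)(a)}{q_c}-\frac{D(c')(a)}{q_{c'}}\Big),\qquad\frac{(qV)_a}{w_a}\le k\max_bq_b .
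\]
Let $E_{cc'}$ be the event that $q_c,q_{c'}\ge1/k$ and $k\max_bq_b\le\log^2k$. It is independent of $V$ and has probability at least a constant $c_0>0$. Let $F'$ be the sum $F$ with the factors $\mathbf 1_{E_{cc'}}$ inserted. Then
\[
F'\le C(\log k)^{2\kappa}\sum_c\Phi(kD(c)).
\]
Since $0\le F'\le F$ and $\E_VF'\ge c_0F$, we have $\Pb_V(F'\ge c_0F/2)\ge c_0/2$. Hence $\Pb(F>y)\le(2/c_0)\Pb(F'>c_0y/2)$ for every $y$. Now apply Lemma~\ref{lem:F} with $z=t$.
\end{proof}

\section{Total-Variation Upper Bounds}\label{sec:upper}

Fix a sequence of starting words $x$, and put
\begin{equation}\label{eq:alpha}
\hat\alpha_a=i_a(x)/n,\qquad\alpha_a=\tfrac12(\hat\alpha_a+1/k).
\end{equation}
Note that $\max_au(a)^2\le2k|u|^2$.

\subsection{Poisson Mixtures}

\begin{lemma}\label{lem:poi}
Let $\xi=1+\delta\in L^2(\alpha)$ be bounded and nonnegative, with $\E\delta=0$. Let $0<\Lambda'\le\Lambda$ and $Y=\sqrt\Lambda\,|\delta|$. Let $Q$ be the law of independent Poisson variables with means $\Lambda'\alpha_a$, and let $P$ be the mixture obtained from the means $\Lambda'\alpha_a\xi(a)$. For real $p\ge2$,
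\[
H^2(P,Q)\le C_p\Big((\E Y^2)^2+\sum_{2<j<p}\E[Y^j;Y>1]^2+\E\big[\min\{1,\sqrt\Lambda\,Y\}^p;Y>1\big]\Big).
\]
If $\Pb(Y\le1)\ge\frac12$ and $P'$ is the mixture with $\xi$ conditioned on $Y\le1$, then $H^2(P',Q)\le C(\E Y^2)^2$.
\end{lemma}

\begin{proof}
For fixed $\delta$, expand
\[
L(z)=\prod_a(1+z\delta(a))^{N_a}e^{-z\Lambda'\alpha_a\delta(a)}=\sum_{j\ge0}L_jz^j .
\]
The likelihood ratio at the point $N$ is $L=L(1)$. Since $\int L(z)L(z')\,dQ=\exp(zz'\Lambda'|\delta|^2)$, the $L_j$ are orthogonal and $\|L_j\|_2\le Y^j/\sqrt{j!}$. Taking absolute values in the product gives $\|L_j\|_1\le(2\sqrt\Lambda\,Y)^j/j!$.

Let $G_0=\{Y\le1\}$ and $G_1=\{1<Y\le\Lambda^{-1/2}\}$, and let $G_2$ be the remaining event. As $\E L_1=0$, we have $dP/dQ-1=A+B$ with
\[
A=\E[L-1-L_1;G_0]-\E[L_1;G_2]+\sum_{2\le j<p}\E[L_j;G_1],\qquad B=\sum_{j\ge p}\E[L_j;G_1]+\E[L-1;G_2].
\]
The first two terms of $A$ have $L^2$ norm at most $\E Y^2$ each, and $\|B\|_1\le C\,\E[(\sqrt\Lambda\,Y)^p;G_1]+2\Pb(G_2)$. Now use \eqref{eq:hell}. For $P'$, use
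\[
\Pb(G_0)\,(dP'/dQ-1)=\E[L-1-L_1;G_0]-\E[L_1;G_0^c].\qedhere
\]
\end{proof}

\subsection{The Labeled Chain}

\begin{proposition}\label{prop:up}
If $k\to\infty$, $\eta>0$ and $t=\lceil(1+\eta)T(n,k)\rceil$, then $d(t)\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to $k\le n^2$.} Both $K^t(x,\cdot)$ and $\pi$ are invariant under relabeling of the letters. So they agree when conditioned on all letters being distinct, and \eqref{eq:L2} gives $d(t)\le Cn^2(1/k+\rho^t)$. By Lemma~\ref{lem:phi}(iii), this settles $k\ge n^2\log n$. If $n^2<k<n^2\log n$, increase $n$ to $\lceil\sqrt k\rceil$. This does not decrease $d$, and it changes $T$ by a factor $1+o(1)$.

\emph{Step 2: Poissonization.} Given $(g,U)$, let $N_{ba}$ be independent Poisson variables with means
\[
\frac{n\log^2n}{k}\,\alpha_a\,g_b\,\xi_b(a).
\]
Call the law of this array $\mathbf P$, and let $\mathbf Q$ be its law when each $\xi_b$ is replaced by $1$. Regard $N_{ba}$ as a number of balls of type $a$ carrying the letter $b$. For each $a$, order the balls of type $a$ at random, and assign the letters of the first $i_a(x)$ of them to the coordinates $r$ with $x_r=a$. This procedure fails if some type has too few balls.

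Given $(g,U)$ and the number of balls of each type, the letters are independent. Their laws are $R(a,\cdot)$ under $\mathbf P$, and $q$ under $\mathbf Q$. So, when it succeeds, the procedure can be coupled with a sample from $K^t(x,\cdot)$ or from $\pi$, respectively. Under $\mathbf Q$ and on $\{\|g\|_1\ge k\theta/2\}$, type $a$ has mean at least $\frac\theta4i_a(x)\log^2n$. Failure thus has $\mathbf Q$-probability $o(1)$, and
\[
\|K^t(x,\cdot)-\pi\|_{\TV}\le2\|\mathbf P-\mathbf Q\|_{\TV}+o(1).
\]
Condition on $V$ and $g$. The rows $N_{b\,\cdot}$ are then independent. W.h.p.\ $\max_bg_b\le\log^2n$, and then Lemma~\ref{lem:poi} applies to every row with
\[
\Lambda=n(\log n)^4/k,\qquad Y=\sqrt\Lambda\,\Delta .
\]
It suffices to show that $k$ times the bound in that lemma tends to $0$ in probability.

\emph{Step 3: the moments.} Write $A\lesssim B$ if, for each $\epsilon>0$, w.h.p.\ $A\le n^\epsilon B$. Apply Proposition~\ref{prop:delta} to the gauges $Y^2$ and $\min\{Y^p,Y^\kappa\}$. For $p\in[2,\kappa]$ we get
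\begin{equation}\label{eq:Y}
k(\E_VY^2)^2\lesssim n^2k\rho^{2t},\qquad k\,\E_V[Y^p;Y>1]\lesssim(nk)^{p/2}e^{-\phi(p)t}+k(n\rho^t)^{\kappa/2}.
\end{equation}
The first bound is at most $n^{-c}$, because $t\ge(1+\eta)\tau_2$.

If $k\le n$, use Lemma~\ref{lem:poi} with $p=2$. It remains to bound $k\,\Pb_V(Y>1)$, which we do by \eqref{eq:Y} with exponent $p_*$. The two terms there equal $(nke^{-2\gamma t})^{p_*/2}$ and $(nk^{2/\kappa}\rho^t)^{\kappa/2}$. Both are at most $n^{-c}$ by \eqref{eq:T}.

If $n\le k\le n^2$, let $p$ be the least integer $j\in[2,p_*)$ with $n^j\le k^{j-1}$. If there is none, let $p=p_*$. By \eqref{eq:T} and Lemma~\ref{lem:phi}(ii),
\[
n^pe^{-\phi(p)t}\le n^{-c},\qquad n^jk^{j-1}e^{-2\phi(j)t}\le n^{-c}\quad(2\le j<p),\qquad(n\rho^t)^{\kappa/2}\le n^{-1-c}.
\]
Therefore \eqref{eq:Y} gives, for $2<j<p$,
\[
k\,\E_V[Y^j;Y>1]^2\lesssim n^{-c}+kn^{-2-2c},\qquad k\Lambda^{p/2}\,\E_V[Y^p;Y>1]\lesssim n^{-c}+(n/k)^{p/2}kn^{-1-c}.
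\]
Both right sides are $O(n^{-c})$. Apply Lemma~\ref{lem:poi} with this $p$.
\end{proof}

\subsection{The Lumped Chain}

The next lemma is a crude form of a bound of Han and Niles-Weed \cite{HNW24}, and we follow their method.

\begin{lemma}\label{lem:perm}
Let $\mu_1,\dots,\mu_n$ be positive probability vectors with average $\bar\mu$, and put
\[
\chi=\frac1n\sum_{r,b}\frac{(\mu_r(b)-\bar\mu(b))^2}{\bar\mu(b)} .
\]
The letter counts of independent samples from $\mu_1,\dots,\mu_n$ are within $C\sqrt\chi$ of $\mathrm{Multinomial}(n,\bar\mu)$ in total variation.
\end{lemma}

\begin{proof}
Let $f_r=\mu_r/\bar\mu-1$. After a uniform shuffle, the samples have density $L(y)=\frac1{n!}\sum_\sigma\prod_i(1+f_{\sigma(i)}(y_i))$ with respect to $\bar\mu^{\otimes n}$. Let $z$ be a circular complex Gaussian vector with $\E z_r\bar z_s=\langle f_r,f_s\rangle_{\bar\mu}$, and let $\mathsf e_\ell$ be the elementary symmetric polynomials. Expanding the product into orthogonal terms and using Wick's formula gives
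\[
\int(L-1)^2\,d\bar\mu^{\otimes n}=\sum_{\ell=1}^n\frac{\E|\mathsf e_\ell(z)|^2}{\ell!\binom n\ell}.
\]
As $\sum z_r=0$, we have $|\prod_r(1+\zeta z_r)|^2\le e^{|\zeta|^2\|z\|^2}$. Cauchy's estimate then gives $|\mathsf e_\ell(z)|^2\le(e\|z\|^2/\ell)^\ell$. Minkowski's inequality in an eigenbasis gives $\E\|z\|^{2\ell}\le\ell!(n\chi)^\ell$. Since $\binom n\ell\ge(n/\ell)^\ell$, the $\ell$th term is at most $(e\chi)^\ell$.
\end{proof}

\begin{proposition}\label{prop:uplump}
If $k\to\infty$, $\eta>0$ and $t=\lceil(1+\eta)T(k,k)\rceil$, then $\overline d(t)\to0$, uniformly in $n$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:delta} and Lemma~\ref{lem:phi}(ii) show that, w.h.p.,
\begin{equation}\label{eq:l1}
\E_V\Delta^2\le k^{-1/2-c},\qquad k\,\Pb_V(\Delta>\tfrac14)\le k^{-c}.
\end{equation}
By \eqref{eq:R} and Markov's inequality, w.h.p.
\begin{equation}\label{eq:l2}
\max_b\Delta_b\le\tfrac14,\quad|u|\le k^{-3/4-c},\quad\max_a|u(a)|=o(1),\quad\sum_b(1+kq_b)\Delta_b\le k^{3/4},\quad\sum_bq_b\Delta_b^2=o(1).
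\end{equation}
Let $F=\hat\alpha R$ and $\bar\xi_b=\sum_a\hat\alpha_a\xi_b(a)$, so that $|\bar\xi_b-1|\le\sqrt2\,\Delta_b$. By \eqref{eq:R} and \eqref{eq:l2}, $F_b\ge q_b/4$ and
\[
\chi:=\sum_{a,b}\hat\alpha_a\frac{(R(a,b)-F_b)^2}{F_b}\le C\sum_bq_b(\Delta_b^2+|u|^2)=o(1).
\]
By Lemma~\ref{lem:perm}, it suffices to show that the law of $F$ is within $o(1)$ of the law of $q$. We compare both with the probability vector $\widetilde F$ proportional to $(g_b\bar\xi_b)_b$.

\emph{Comparing $F$ with $\widetilde F$.} Condition on $U$. Use logarithms to identify the open simplex with $\mathbb R^k/\mathbb R\mathbf 1$. In these coordinates $q$ has density $f(q)\propto\prod_bq_b^\theta$, and $\widetilde F$ is a translate of $q$.

The map $q\mapsto F$ is injective. Indeed, $F$ is the gradient at $y=\log q$ of $\sum_a\hat\alpha_a\log\sum_be^{y_b}U(b,a)$, and this function is strictly convex modulo constant vectors. In logarithmic coordinates the derivative of the map is $\mathrm{Id}-M$, where
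\[
M(b,c)=\frac1{F_b}\sum_a\hat\alpha_aR(a,b)R(a,c).
\]
The matrix $M$ is stochastic, has nonnegative eigenvalues, and has trace $1+\chi$. So the Jacobian on the quotient is at least $1-\chi$, and the density of $F$ at the point $F$ is at most $f(q)/(1-\chi)$.

The density of $\widetilde F$ at the same point is $f(q')$, where $q'_b\propto F_b/\bar\xi_b$. Put $h=\sum_a\hat\alpha_a/(1+u(a))$. Then
\[
F_b/q_b=h\bar\xi_b+\mathrm{Cov}_{\hat\alpha}\big(\delta_b,(1+u)^{-1}\big).
\]
So $q'_b\propto q_be^{\omega_b}$ with $|\omega_b|\le C\Delta_b|u|$. By \eqref{eq:l2},
\[
\Big|\log\frac{f(q')}{f(q)}\Big|=\theta\Big|\sum_b\omega_b-k\log\sum_bq_be^{\omega_b}\Big|\le C|u|\sum_b(1+kq_b)\Delta_b=o(1).
\]
The ratio of the two densities at $F$ is thus at least $1-o(1)$ w.h.p. Hence the laws of $F$ and $\widetilde F$ are within $o(1)$.

\emph{Comparing $\widetilde F$ with $q$.} Given $V$, the variables $g_b\bar\xi_b$ are i.i.d. Let $L_s$ be the density of $(1+s)g_1$ with respect to the law of $g_1$. For $|s|\le\frac12$,
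\[
\|L_s-1-s(g_1-\theta)\|_2^2=(1-s^2)^{-\theta}-1-\theta s^2\le Cs^4 .
\]
Take $s=\bar\xi_1-1$, which is centered, and split according to whether $|s|\le\frac12$, as in Lemma~\ref{lem:poi}. The squared Hellinger distance between $g_1\bar\xi_1$ and $g_1$ is at most $C(\E_V\Delta^2)^2+C\,\Pb_V(\Delta>\frac14)$. This is $o(1/k)$ by \eqref{eq:l1}. Sum over $b$ and normalize.
\end{proof}

\section{Total-Variation Lower Bounds}\label{sec:lower}

Throughout this section $v_t=(e_1-q_0)R_t$, so that $e_1R_t=q_t+v_t$.

\subsection{Large Entries}

\begin{lemma}\label{lem:G}
Fix $p>1$ and $\epsilon>0$, and write $\nu=\phi'(p)$ and $I=I(p)$. There is $C$ such that the following holds for $k\ge C$ and $t\ge0$. If a zero-sum vector $v$ has at least $\ell$ entries $\ge h>0$, then $vR_t$ has at least $\ell e^{(I-\epsilon)t}/C$ entries $\ge he^{-(\nu+\epsilon)t}/C$, except with probability at most
\[
C\max_{s\in\{0,t\}}\Big(\frac1{\ell e^{(I-\epsilon)s}}+\frac{\rho^s\|v\|^2}{kh^2e^{-2(\nu+\epsilon)s}}\Big).
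\]
\end{lemma}

\begin{proof}
Fix $m\ge1$ and $y\in(0,1)$. Let $\mu>0$ be the expected number of particles of mass $\ge y$ in generation $m$ of the fragmentation tree. We first prove that
\begin{equation}\label{eq:block}
\Pb\big(vR_m\text{ has fewer than }\mu\ell/2\text{ entries}\ge hy/2\big)\le C\Big(\frac1\ell+\frac{\|v\|^2}{kh^2}\Big).
\end{equation}
We may take $\ell$ to be an integer. Let $B$ be a set of $\ell$ letters with $v_c\ge h$, and note that $\ell/k\le\|v\|^2/(kh^2)$.

Call a path \emph{heavy} if its mass is at least $y$. At most $1/y$ heavy paths of each length start from a given letter. Explore the heavy paths from one or two letters, one step at a time. Except with probability $O(1/k)$, no two of them occupy the same letter at the same time, and their masses can be coupled with independent fragmentation trees. So the number $N_c$ of heavy paths of length $m$ from $c$ has mean $\mu+O(1/k)$, and $\mathrm{Cov}(N_c,N_{c'})=O(1/k)$ for $c\ne c'$. Also, the expected number of heavy paths from $B$ that share their endpoint with another such path is $O(\ell^2/k)$.

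Let $r_{cb}=\sum_{c'\ne c}v_{c'}R_m(c',b)$. The rows of $R_m$ are exchangeable and $v$ is zero-sum, so
\[
\E\sum_bR_m(c,b)r_{cb}^2=a_2\sum_{c'\ne c}v_{c'}^2+a_3\Big(v_c^2-\sum_{c'\ne c}v_{c'}^2\Big).
\]
Here $a_2=\E\sum_bR_m(1,b)R_m(2,b)^2$ and $a_3=\E\sum_bR_m(1,b)R_m(2,b)R_m(3,b)$, and both are at most $C/k$ by \eqref{eq:L2}. Hence the expected number of pairs $(c,b)$ with $c\in B$, $R_m(c,b)\ge y$ and $|r_{cb}|>hy/2$ is at most $C\ell\|v\|^2/(kh^2)$. Every other heavy path from $B$ ends at a letter $b$ with $(vR_m)_b\ge hy/2$. Chebyshev's and Markov's inequalities now give \eqref{eq:block}.

Take $y=e^{-\nu m}$. By the many-to-one formula, $\mu=e^{-m\phi(p)}\E[e^{pW_m};W_m\le\nu m]$, where $W$ is the random walk with $\E f(W_1)=e^{\phi(p)}\E\sum_iP_i^pf(-\log P_i)$. Its steps have mean $\nu$ and finite positive variance, so $\mu\ge ce^{Im-p\sqrt m}$ by the central limit theorem. Fix $m$ so large that $\mu/2\ge e^{(I-\epsilon/2)m}$ and $y/2\ge e^{-(\nu+\epsilon/2)m}$.

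Apply \eqref{eq:block} to successive blocks of $m$ steps, with one shorter block at the end. By \eqref{eq:L2}, the probability that the first failure occurs in the block starting at time $s$ is at most $Ce^{-\epsilon s/2}$ times the maximum in the statement. Sum over the blocks.
\end{proof}

\begin{corollary}\label{cor:G}
Fix $1<p<p_*$ and $\epsilon>0$, and put $\nu=\phi'(p)$. Suppose that $k,t\to\infty$ and $k\rho^{-t}e^{-2\nu t}\ge e^{ct}$. Then w.h.p.\ $v_t$ has at least $e^{(I(p)-\epsilon)t}$ entries $\ge e^{-(\nu+\epsilon)t}$.
\end{corollary}

\begin{proof}
We have $v_1=\sum_iP_ie_{Z_i}-q_1$, and $\max_bq_1(b)\to0$ in probability. So $v_1$ has $\ell$ entries $\ge h$ w.h.p., for some $\ell\to\infty$ and $h\to0$ that vary as slowly as we like. Since $I(p)>0$, Lemma~\ref{lem:G} with a smaller $\epsilon$ finishes the proof.
\end{proof}

\subsection{The Euclidean Norm}

The next bound allows $t$ to be arbitrarily large compared with $k$.

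\begin{lemma}\label{lem:C}
If $k,t\to\infty$ and $\epsilon>0$, then w.h.p.\ $\|v_t\|^2\ge e^{-(\phi(2)+\epsilon)t}$.
\end{lemma}

\begin{proof}
Let $v$ be a zero-sum unit vector, let $m\ge1$, and put $G_{cc'}=\langle e_cR_m,e_{c'}R_m\rangle$. Write
\[
\|vR_m\|^2=\sum_cv_c^2G_{cc}+X .
\]
For $c\ne c'$ and $b\ne b'$, the quantity $\E G_{cc'}G_{bb'}$ depends only on $|\{c,c'\}\cap\{b,b'\}|$, and it is at most $C/k$ by \eqref{eq:L2}. The sum of $v_cv_{c'}v_bv_{b'}$ over each intersection pattern is a fixed polynomial in the power sums of $v$, and these are bounded. Hence $\E X^2\le C/k$. If $\sum v_c^2G_{cc}\le2z$, then letters carrying half of the weight $v_c^2$ have $G_{cc}\le4z$. By Markov's inequality,
\begin{equation}\label{eq:small}
\Pb(\|vR_m\|^2\le z)\le2\Pb(G_{11}\le4z)+C/(kz^2).
\end{equation}

We claim that $\Pb(\|vS\|^2\le z)\le Cz^c$, uniformly in $k$ and $v$. For $z\ge k^{-1/4}$ this follows from \eqref{eq:small} with $m=1$, since $G_{11}\ge P_1^2$. By monotonicity it extends to $z\ge k^{-2}$.

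For $z<k^{-2}$, choose a letter $a$ with $|v_a|\ge k^{-1/2}$. Decomposing row $a$ gives $vS=w+P_1v_a(e_{Z_1}-S')$, where $P_1$ is independent of $(w,Z_1,S')$. The variable $1-S'(Z_1)$ is $\mathrm{Beta}(\theta-\theta/k,\theta/k)$, so it exceeds $z^{1/8}$ except with probability $Cz^c$. When it does, the event $\|vS\|^2\le z$ confines $P_1$ to an interval of length $2z^{1/8}$. This proves the claim. With \eqref{eq:L2}, it gives $\E\log^2\|vS\|\le C$, and hence $\E\log^2\|vR_m\|\le Cm^2$.

Now let $m\to\infty$ with $m=o(\min\{t,\log k\})$. Since $e_1R_m\ge v_m$ entrywise, Corollary~\ref{cor:G} with $p=2$ gives $G_{11}\ge e^{-(\phi(2)+\epsilon/4)m}$ w.h.p. By \eqref{eq:small} and Cauchy--Schwarz,
\[
\E\big(-\log\|vR_m\|^2-(\phi(2)+\epsilon/2)m\big)_+=o(m),
\]
uniformly in $v$. Sum this over the blocks of length $m$ in $[0,t]$. The last, shorter block contributes $O(m)$ in expectation, and $\|v_0\|\to1$ in probability. Markov's inequality completes the proof.
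\end{proof}

\subsection{Three Tests}

Let $\varphi_2(y)=y^2$, and let $\varphi_j(y)=\max\{y,0\}^j$ for $j\ge3$.

\begin{lemma}\label{lem:tests}
Let $n,k\to\infty$, and fix $c>0$.

\textup{(a)} If $k\le n$ and w.h.p.\ $\|v_t\|^2\ge n^c/(n\sqrt k)$, then $d(t)\to1$.

\textup{(b)} If $k\le n$ and w.h.p.\ $\max_b|v_t(b)|\ge n^c/\sqrt{nk}$, then $d(t)\to1$.

\textup{(c)} Let $k\ge n$ and $n\rho^t\le1$, and fix an integer $j\ge2$. If w.h.p.\ $\sum_b\varphi_j(v_t(b))\ge n^ce^{-\phi(j)\tau_j}$, then the lumped chain started from a constant word is at distance $1-o(1)$ from stationarity at time $t$.
\end{lemma}

\begin{proof}
Write $q=q_t$, $v=v_t$ and $\mu=q+v$. For (a) and (b), we may assume that $n$ is even. Start with the letter $1$ in the first half of the word, and with independent samples from $q_0$ in the second half. By convexity, a random start gives a lower bound on $d(t)$. At time $t$ the two halves are conditionally i.i.d.\ samples from $\mu$ and from $q$. Under $\pi$ the same description holds with $v=0$.

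(a) Let $\sigma_r=\pm1$ record the half containing $r$, and let $Z=\sum_{r\ne s}\sigma_r\sigma_s\mathbf 1\{X_t(r)=X_t(s)\}$. Put $\nu=\|\mu\|+\|q\|\le\|v\|+O_{\Pb}(k^{-1/2})$. The conditional mean of $Z$ is $n^2\|v\|^2/4+O(n\nu)$. Splitting $Z$ into its linear and degenerate quadratic parts bounds the conditional variance by $C(n^3\nu\|v\|^2+n^2\nu^2)$. So $Z=O_{\Pb}(n/\sqrt k)$ under $\pi$, while for the chain $Z\ge n^2\|v\|^2/8\ge n^{1+c}/(8\sqrt k)$ w.h.p.

(b) Let $A_b$ and $B_b$ count the letter $b$ in the two halves. Consider the event that $|A_b-B_b|>\sqrt{A_b+B_b}\,\log n$ for some $b$. Under $\pi$, $A_b$ is hypergeometric given $A_b+B_b$. By Hoeffding's inequality the event has probability at most $2ke^{-(\log n)^2/2}$.

For the chain, let $b$ maximize $|v_b|$. Then $A_b-B_b$ has conditional mean $nv_b/2$. Its variance and the mean of $A_b+B_b$ are at most $n(q_b+|v_b|)$, which is w.h.p.\ at most $2n^{-c}(nv_b)^2$. So the event holds w.h.p.

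(c) Let $Z$ count the ordered $j$-tuples of distinct coordinates that share a letter. Write $n^{\underline j}$ for the falling factorial. For an i.i.d.\ sample from $\mu$,
\[
\E Z=n^{\underline j}\sum_b\mu_b^j,\qquad\mathrm{Var}\,Z\le C\sum_{i=j}^{2j-1}\sum_b(n\mu_b)^i .
\]
Put $B=n^jk^{1-j}\le n$ and $\Sigma=n^j\sum_b\varphi_j(v_b)$. The hypothesis says that $\Sigma\ge n^c\max\{1,\sqrt B\}$ w.h.p. The central limit theorem for gamma variables gives a constant $m_j=m_j(n,k)$ with $n^{\underline j}\sum_bq_b^j=m_j+O_{\Pb}(B/\sqrt k)$. Hence $Z=m_j+O_{\Pb}(\sqrt B)$ under $\pi$.

For the chain, use $\mu_b^j\ge q_b^j+jq_b^{j-1}v_b+\varphi_j(v_b)$. In the representation of Lemma~\ref{lem:rev},
\[
\sum_bq_b^{j-1}v_b=\frac{(yU)_1}{(qU)_1},\qquad\text{where }y_b=q_b^j-q_b\sum_aq_a^j .
\]
The vector $y$ is zero-sum and independent of $U$. So $\E[(yU)_1^2\mid q]\le\rho^t\|y\|^2/k=O_{\Pb}(\rho^tk^{-2j})$, while $1/(qU)_1=O_{\Pb}(k)$. The middle term therefore contributes $O_{\Pb}(B\rho^{t/2})=O_{\Pb}(\sqrt B)$ to the conditional mean. The conditional variance is $O_{\Pb}(B+\Sigma^{2-1/j})$. Thus $Z\ge m_j+\Sigma/2$ w.h.p.
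\end{proof}

\subsection{The Cutoff Time}

\begin{proposition}\label{prop:low}
If $k\to\infty$, $\eta\in(0,1)$ and $t=\lfloor(1-\eta)T(n,k)\rfloor$, then $d(t)\to1$. If $k\ge n$, then the lumped chain started from a constant word is also at distance $1-o(1)$ from stationarity.
\end{proposition}

\begin{proof}
Distances are nonincreasing in $t$, so we may take $\eta$ small. Pass to a subsequence on which $\log k/\log n\to\beta\in[0,\infty]$, and on which either always $k\le n$ or always $k\ge n$. In the latter case $n\rho^t\le1$. Write $T=T(n,k)$.

\emph{Case 1: $T\sim\tau_2$.} Combine Lemma~\ref{lem:C} with Lemma~\ref{lem:tests}(a), or with (c) for $j=2$. By Lemma~\ref{lem:phi}, this case includes $\beta=0$ and $\beta\ge2$.

Otherwise $0<\beta<2$, and we may assume that $t\ge\tau_2$, that is, $\rho^{-t}\ge n\sqrt k$. Corollary~\ref{cor:G} then applies whenever
\begin{equation}\label{eq:cond}
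e^{-\phi'(p)t}\ge(nk)^{-1/2}.
\end{equation}

\emph{Case 2: $T\sim\log(n\min\{n,k\})/(2\gamma)$.} Choose $p<p_*$ with $(1-\eta)\phi'(p)<\gamma$. Then \eqref{eq:cond} holds, and w.h.p.\ $\max_bv_t(b)\ge n^c(n\min\{n,k\})^{-1/2}$. If $k\le n$, use Lemma~\ref{lem:tests}(b). If $k\ge n$, use (c) with $j>1/c$.

\emph{Case 3: $k\ge n$ and $T\sim\tau_j$ with $3\le j<p_*$.} Concavity gives $(j-2)\phi'(j)\le\phi(j)-\phi(2)$. Hence
\[
e^{-(j-2)\phi'(j)t}\ge(n^jk^{j-1})^{-1/2}\,n\sqrt k=(nk)^{-(j-2)/2},
\]
which is \eqref{eq:cond} for $p=j$. Corollary~\ref{cor:G} gives $\sum_b\varphi_j(v_t(b))\ge e^{-(\phi(j)+\epsilon)t}$ w.h.p., for each $\epsilon>0$. Use Lemma~\ref{lem:tests}(c).

\emph{Case 4: $k\le n$, $T=(\log n+(2/\kappa)\log k)/\phi(2)$, and $T\ge\log(nk)/(2\gamma)+c\log n$.} We first show that the mass of $v_s$ spreads evenly, and then grow a large entry out of it. Put
\[
s_1=\frac{\log k}{I(2)},\qquad s_2=\frac{\log k}{|I(\kappa)|}.
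\]
Concavity gives $I(p)\le p_*(\phi'(p)-\gamma)$ for all $p$. Since $I(2)s_1+I(\kappa)s_2=0$, it follows that
\[
\gamma(s_1+s_2)\le\phi'(2)s_1+\phi'(\kappa)s_2=\tfrac12\phi(2)(s_1+s_2)+(\tfrac12-\tfrac1\kappa)\log k .
\]
On the other hand, $(\gamma-\frac12\phi(2))T\ge(\frac12-\frac1\kappa)\log k+c\log n$ by assumption. So $t\ge s_1+s_2+c\log n$ for small $\eta$. Let $m=\lfloor(1-\eta/8)s_2\rfloor$ and $s=t-m-1$.

Since $s\ge(1+c)s_1$, some fixed $p>2$ close to $2$ satisfies $(\phi(p)-p\phi(2)/2)s\ge(p/2-1)\log k$. Lemma~\ref{lem:F} with $r=p$, together with Lemma~\ref{lem:C}, gives w.h.p.
\[
\sigma:=\|v_s\|/\sqrt k\ge\rho^{s/2}k^{-1/2-o(1)},\qquad\|v_s\|_p\le k^{1/p+o(1)}\sigma .
\]
The entries of modulus at least $\sigma/2$ carry three quarters of $\|v_s\|^2$. By H\"older's inequality there are $k^{1-o(1)}$ of them. After replacing $v_s$ by $-v_s$ if necessary, we have a set $B$ of $k^{1-o(1)}$ letters with $v_s(a)\ge\sigma/2$.

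Condition on $v_s$, and write each row $a\in B$ of $S_{s+1}$ as $P_1e_{Z_1}+(1-P_1)S'$. Call a letter $b$ \emph{rich} if at least $M$ of these rows have $P_1\ge\frac12$ and $Z_1=b$. For fixed $M$, each letter is rich with probability $k^{-o(1)}$, and these events are negatively correlated. So there are $k^{1-o(1)}$ rich letters w.h.p., and this remains true if $M\to\infty$ slowly enough.

Given the pairs $(P_1,Z_1)$, the remaining contribution to $v_{s+1}(b)$ has the law of $(v'S)_b$, for a vector $v'$ with $|v'_a|\le|v_s(a)|$. Its second moment is at most $2\sigma^2$. Therefore, w.h.p., at least half of the rich letters have $v_{s+1}(b)\ge M\sigma/8$. Also $\|v_{s+1}\|^2\le Mk\sigma^2$ w.h.p.

Apply Lemma~\ref{lem:G} to $v_{s+1}$ for $m$ steps, with $p=\kappa$, $\ell=k^{1-o(1)}$, $h=M\sigma/8$ and small $\epsilon$. We have $e^{I(\kappa)m}\ge k^{-1+\eta/8}$ and $\phi'(\kappa)=\phi(2)/2+I(\kappa)/\kappa<\phi(2)/2$. So the failure probability is $O(1/M)+o(1)$. Thus w.h.p.
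\[
\max_b|v_t(b)|\ge\rho^{t/2}k^{(1-\eta/8)/\kappa-1/2}\,n^{-C\epsilon}\ge n^{\eta/4}/\sqrt{nk}.
\]
Use Lemma~\ref{lem:tests}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:up} and~\ref{prop:low} prove the statement about $t_{\mix}$. Since $\overline d\le d$, they also prove the statement about $\overline t_{\mix}$ when $k\ge n$.

For $k\le n$, the upper bound is Proposition~\ref{prop:uplump}. For the lower bound, start from a constant word and keep a uniformly random set of $k$ of the $n$ coordinates. This maps the lumped chain and its stationary law to those with $n=k$, where Proposition~\ref{prop:low} applies.
\end{proof}

\section{The Window for an Alphabet of Linear Size}\label{sec:window}

In this section $\phi(2)>\frac32\gamma$ and $k\asymp n$. The first condition holds for $\theta\le1$ by Lemma~\ref{lem:phi}. Let $t=\gamma^{-1}\log n+O(\log\log n)$. Then
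\begin{equation}\label{eq:slack}
e^{-\gamma t}=k^{-1+o(1)},\qquad k^{3/2}\rho^t\le k^{-c},\qquad k^{1+2/\kappa}\rho^t\le k^{-c}.
\end{equation}

\subsection{The Largest Entry}

Let $M_t$ be the largest mass in generation $t$ of the fragmentation tree, and put $m_t=\gamma t+\frac3{2p_*}\log t$. Place a particle of generation $s$ at the position $\mathsf V=-p_*\log(\text{mass})-\phi(p_*)s$. This defines a non-lattice branching random walk with no extinction. In its first generation,
\[
\E\sum e^{-\mathsf V}=1,\qquad\E\sum\mathsf Ve^{-\mathsf V}=0,\qquad\E\sum\mathsf V^2e^{-\mathsf V}<\infty,
\]
and $\sum(1+\mathsf V_+)e^{-\mathsf V}$ is bounded. For such walks, with infinitely many children allowed, A\"id\'ekon \cite[Theorem 1.1 and Corollary 3.5]{Aid13} proves the following. The minimum in generation $t$, less $\frac32\log t$, converges in law, and it is at most $-y$ with probability at most $C(1+y)e^{-y}$ for all $y\ge0$. Since $p_*>2$, we obtain
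\begin{equation}\label{eq:aid}
\log M_t=-m_t+O_{\Pb}(1),\qquad\Pb(M_t\ge ze^{-m_t})\le Cz^{-2}\quad(z\ge1).
\end{equation}

\begin{proposition}\label{prop:tree}
For any probability vector $\alpha$, the function $D_t$ in \eqref{eq:D} can be coupled with independent copies $(M_t^a)_{a\in[k]}$ of $M_t$ so that, w.h.p.,
\[
\max_b|D_t(b)|=\max_a\sqrt{\alpha_a}\,M_t^a+o(1/k).
\]
\end{proposition}

\begin{proof}
Attach a fragmentation tree to each letter $a$. Give each of its particles the \emph{weight} $\mathsf w=\sqrt{\alpha_a}\cdot\text{mass}$. For $p\ge2$, the sum of $\mathsf w^p$ over generation $s$ of all the trees has mean at most $e^{-\phi(p)s}$.

Fix a small $\eta>0$. Call a particle of generation $s$ \emph{low} if $\mathsf w<k^{-\eta/(2p_*)}e^{-\gamma s}$. Among the particles of generation $s$ with no low strict ancestor, let $\mathcal K_s$ be the low ones and $\mathcal T_s$ the others. The moment of order $p_*$ and Markov's inequality give, w.h.p.\ for all $s\le t$,
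\[
|\mathcal T_s|\le k^\eta,\qquad\sum_{\mathcal T_s}\mathsf w\le k^\eta e^{-\gamma s}.
\]
On $\mathcal K_s$ we have $\mathsf w^{p_*}\le\mathsf w^{p_*-\delta}(k^{-\eta/(2p_*)}e^{-\gamma s})^\delta$. Also $\phi(p_*-\delta)+\gamma\delta=\phi(p_*)-O(\delta^2)$. Taking $\delta$ small gives
\begin{equation}\label{eq:killed}
\E\sum_{\mathcal K_s}\mathsf w^{p_*}\le k^{-c}e^{-\phi(p_*)s}\qquad(s\le t).
\end{equation}
In particular, w.h.p.\ all particles of generation $t$ outside $\mathcal T_t$ have weight $o(1/k)$.

Realize the particles of $\mathcal T_s\cup\mathcal K_s$ as paths. As long as the particles of $\mathcal T_s$ occupy distinct letters, use their offspring proportions as the weights $(P_i)$ in the corresponding rows of $S_{s+1}$. W.h.p.\ they occupy distinct letters at all times $s\le t$.

Represent a particle of tree $a$ by the vector $\text{mass}\cdot\mathbf 1_{\{a\}}\in L^2(\alpha)$, whose norm is $\mathsf w$. Let $H(b)$ and $J_s(b)$ be the sums of these vectors over the particles at $b$ in $\mathcal T_t$ and in $\mathcal K_s$, respectively. Put $\bar H=\sum_bH(b)$ and $\bar J_s=\sum_bJ_s(b)$. Sorting the paths by the time at which they first become low gives
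\[
D_t=H-\bar Hq_t+\sum_{s\le t}E_sS_{s+1}\cdots S_t,\qquad E_s:=J_s-\bar J_sq_s .
\]
We have $\max_b|H(b)|=\max_{\mathcal T_t}\mathsf w$ and $\max_b|\bar H|q_t(b)=o(1/k)$. It remains to show that the sum over $s$ is $o(1/k)$ uniformly in $b$.

Each $E_s$ is zero-sum and is determined by time $s$. For $s\ge1$ we have $\sum_{\mathcal K_s}\mathsf w\le\sum_{\mathcal T_{s-1}}\mathsf w$, while $|\bar J_0|\le1$ and $\|J_0\|_2\le1$. Since $2\gamma>\phi(2)$, it follows that
\[
|\bar J_s|\le Ck^\eta e^{-\gamma s},\qquad\|E_s\|_2^2\le Ck^{2\eta}\rho^s .
\]
For $s\ge1$, given their weights, the particles of $\mathcal K_s$ have independent uniform letters. Rosenthal's inequality for nonnegative sums then bounds the conditional mean of $\|J_s\|_{p_*}^{p_*}$ by
\[
C\sum_{\mathcal K_s}\mathsf w^{p_*}+Ck^{1-p_*}\Big(\sum_{\mathcal K_s}\mathsf w\Big)^{p_*}.
\]
For $s=0$ we have $\|J_0\|_{p_*}^{p_*}=\sum_{\mathcal K_0}\mathsf w^{p_*}$. With \eqref{eq:killed}, this gives $\|E_s\|_{p_*}^{p_*}\le k^{-c}e^{-\phi(p_*)s}$ for all $s\le t$, w.h.p.

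Apply Lemma~\ref{lem:F} to each $E_s$, with $z=k^\epsilon$ and $\Phi(y)=\min\{|k^{1+\epsilon}y|^{p_*},|k^{1+\epsilon}y|^\kappa\}$. The resulting bound is
\[
k^{C\epsilon}\Big(k^{p_*-c}e^{-\phi(p_*)t}+(k^{1+2/\kappa+2\eta}\rho^t)^{\kappa/2}\Big).
\]
By \eqref{eq:slack}, this is less than $1$ if we choose first $\eta$ and then $\epsilon$ small. So w.h.p.\ each of the $t+1$ summands has all its entries at most $k^{-1-\epsilon}$ in norm.
\end{proof}

\subsection{Hiding Small Clusters}

\begin{lemma}\label{lem:plant}
There is $\eta_0>0$, depending only on $\theta$ and the bounds on $k/n$, with the following property. Let $m\le n^{1/10}$, and let $\lambda_i(r)\ge0$, for $i\le m$ and $r\le n$, satisfy
\[
\sum_i\lambda_i(r)\le1,\qquad n\sum_r\lambda_i(r)^2\le(\eta_0\log n)^2 .
\]
Independently for each coordinate $r$, put $r$ in the set $A_i$ with probability $\lambda_i(r)$, the sets being disjoint. Choose distinct uniform letters $b_1,\dots,b_m$, and write $b_i$ on $A_i$. Fill the other coordinates with a stationary word on the other $k-m$ letters. The resulting law is within $o(1)$ of $\pi$, uniformly in $m$ and $\lambda$.
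\end{lemma}

\begin{proof}
Let $N=\sum|A_i|$, and let $\mathcal E$ be the set of words in which $b_i$ occupies exactly $A_i$ for every $i$. Given the $b_i$ and $A_i$, our word has law $\pi(\cdot\mid\mathcal E)$. Since $\E N\le m\eta_0\log n$, we may restrict to $N\le n^{1/5}$. Write $(y)_j$ for the rising factorial. Uniformly for $m+N\le4n^{1/5}$,
\[
\pi(\mathcal E)=\frac{((k-m)\theta)_{n-N}}{(k\theta)_n}\prod_i(\theta)_{|A_i|}=(1+o(1))\prod_i\omega(|A_i|),\qquad\omega(j):=\Big(\frac{k\theta}{k\theta+n}\Big)^\theta\frac{(\theta)_j}{(k\theta+n)^j}.
\]
The second moment of the restricted density is $\E[\pi(\mathcal E\cap\mathcal E')/(\pi(\mathcal E)\pi(\mathcal E'))]$, where $\mathcal E'$ is an independent copy and both are restricted. The ratio is at most
\[
(1+o(1))\prod_{(i,i'):\,b_i=b'_{i'}}\frac{\mathbf 1\{A_i=A'_{i'}\}}{\omega(|A_i|)} .
\]
A given matching of $\ell$ pairs $(i,i')$ occurs with probability at most $(k-m)^{-\ell}$. After averaging over the sets, each matched pair contributes a factor at most
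\[
\sum_{A\subseteq[n]}\frac{\prod_{r\in A}\lambda_i(r)\lambda_{i'}(r)}{\omega(|A|)}\le C\sum_{j\ge0}\frac{(C\eta_0\log n)^{2j}}{j!^2}\le n^{1/2},
\]
if $\eta_0$ is small. So the second moment is at most $(1+o(1))\sum_{\ell\ge0}\big(m^2n^{1/2}/(k-m)\big)^\ell=1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $t_*=\gamma^{-1}\big(\log n-(1+\frac3{2p_*})\log\log n\big)$ and $t=\lfloor t_*\rfloor+L$, where $L$ is a fixed integer. Then $e^{-m_t}\asymp e^{-\gamma L}(\log n)/n$, with constants independent of $L$ for large $n$. Fix $\epsilon>0$.

\emph{Lower bound.} Under $\pi$, w.h.p.\ no letter occurs more than $C\log n$ times. Fix $C'$ much larger than $C$. If $-L$ is large, then \eqref{eq:aid} and Proposition~\ref{prop:tree} with $\alpha=e_1$ give $\max_b|R_t(1,b)-q_t(b)|\ge C'(\log n)/n$ with probability at least $1-\epsilon-o(1)$. As $\max_bq_t(b)\le C(\log n)/n$ w.h.p., the large difference is positive. Started from a constant word, the chain then has a letter occurring at least $\frac12C'\log n$ times, w.h.p. Hence $\overline d(t)\ge1-\epsilon-o(1)$.

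\emph{Upper bound.} Fix starting words $x$, and take $\alpha$ as in \eqref{eq:alpha}. By \eqref{eq:aid} and a union bound,
\[
\Pb\big(\max_a\sqrt{\alpha_a}M_t^a\ge ze^{-m_t}\big)\le C\sum_a\alpha_a/z^2=C/z^2 .
\]
Use the representation of Lemma~\ref{lem:rev}. If $L$ is large, Proposition~\ref{prop:tree} shows that, with probability at least $1-\epsilon-o(1)$,
\begin{equation}\label{eq:good}
\max_b|R(\cdot,b)-q_b|\le\frac{\eta_0\log n}{10\,n}.
\end{equation}

Return to the Poisson array in the proof of Proposition~\ref{prop:up}, and let $\mathcal A=\{b:\sqrt\Lambda\,\Delta_b>1\}$. By \eqref{eq:Y} with $p=p_*$ and by \eqref{eq:slack}, w.h.p.
\[
k\,\Pb_V(Y>1)\le n^{o(1)},\qquad|\mathcal A|\le n^{o(1)},\qquad k(\E_VY^2)^2=o(1).
\]
Condition on $V$, $g$, $\mathcal A$ and $(\xi_b)_{b\in\mathcal A}$. By the second part of Lemma~\ref{lem:poi}, replacing $\xi_b$ by $1$ for every $b\notin\mathcal A$ changes the law of the array by $o(1)$. Call the modified vectors $\xi'_b$. The letters outside $\mathcal A$ alone supply enough balls w.h.p. So $K^t(x,\cdot)$ is within $o(1)$ of the law of a word with conditionally independent coordinates of laws $R'(x_r,\cdot)$, where $R'(a,b)\propto g_b\xi'_b(a)$.

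By \eqref{eq:R}, $\max_a|u(a)|=o(1)$ w.h.p. Since $g$ is independent of $\mathcal A$, also $\sum_{b\notin\mathcal A}q_b\ge\frac12$ and $\max_{b\in\mathcal A}nq_b=o(\log n)$ w.h.p. Thus $R'(a,b)\le3R(a,b)$ for $b\in\mathcal A$. On the event \eqref{eq:good}, it follows that
\[
n\sum_rR'(x_r,b)^2\le2n^2|R'(\cdot,b)|^2\le(\eta_0\log n)^2\qquad(b\in\mathcal A).
\]
Now condition only on $V$, on $\sum_{b\notin\mathcal A}g_b$, and on the list of pairs $(g_b,\xi_b)_{b\in\mathcal A}$ in random order, without their letters. These data determine the numbers $\lambda_i(r)=R'(x_r,b_i)$. The letters $b_i$ of $\mathcal A$ are uniform and distinct. The normalized vector $(g_b)_{b\notin\mathcal A}$ is an independent $\mathrm{Dirichlet}(\theta,\dots,\theta)$ vector. So the word has exactly the form in Lemma~\ref{lem:plant}, whose hypotheses hold with probability at least $1-\epsilon-o(1)$. Hence $d(t)\le\epsilon+o(1)$.

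Since $\overline d\le d$ and $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Consequences for Parking Functions}

\begin{proof}[Proof of Corollary~\ref{cor:PF}]
Take $\theta=1$ and $k=n+1$. By \cite[Theorem 5.5]{FP26a}, for $t\ge1$ the Burnside process on parking functions has distance function $d(t)$, and its lumped process has distance function $\overline d(t)$. The processes on labeled and unlabeled Dyck paths are isomorphic to these \cite[Section 1.3]{FP26a}. Apply Theorem~\ref{thm:window} with $\gamma=1/e$ and $p_*=e$.
\end{proof}

\end{document}
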